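\documentclass[a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand{\mod}{\mathop{\rm mod}\nolimits}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sthom}{\underline{Hom}}
\DeclareMathOperator{\stmod}{\underline{mod}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
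\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\title[$d$-Representation-finite Jacobian algebras of symmetric quivers]{Classification of the $d$-representation-finite Jacobian algebras of symmetric quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a non-semisimple finite-dimensional Jacobian algebra of a symmetric quiver is $d$-representation-finite if and only if $d=3$ and no brick has a self-extension. Each maximal green sequence then yields a $3$-cluster-tilting module. The same construction applies to symmetric algebras with non-singular Cartan matrix whose simple modules have period dividing four. As consequences, we determine the $d$-representation-finite contraction algebras of smooth threefold flops, and attach $3$-representation-finite symmetric algebras, almost all of them wild, to the simply laced Dynkin diagrams.
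\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ be an integer. A finite-dimensional algebra is \emph{$d$-representation-finite} if it admits a $d$-cluster-tilting module. Such modules are the setting of Iyama's higher Auslander--Reiten theory \cite{iyama07}, and it is usually hard to decide whether a given algebra has one.

For symmetric algebras of finite representation type, the question was settled by Darp\"o and Kringeland \cite{dk}. Since a $d$-representation-finite self-injective algebra has complexity at most one \cite{eh08}, the natural next case is that of periodic algebras. Period four is of particular interest, as it occurs for blocks of quaternion defect, weighted surface algebras and contraction algebras of flops. Apart from the orbit construction of Darp\"o and Iyama \cite{di20}, the known cluster-tilting modules in this case have been found one algebra at a time: by Erdmann for the triangle and spherical algebras \cite{erdmann21}, and with computer assistance by B\"ohmler and Marczinzik \cite{bm22} and Kringeland \cite{kr26a,kr26b}. In this paper we give a general construction and a general obstruction. For Jacobian algebras of symmetric quivers, the two match.

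Let $k$ be an algebraically closed field of any characteristic. A quiver is \emph{symmetric} if it has equally many arrows $i\to j$ and $j\to i$ for all vertices $i,j$. A module $B$ is a \emph{brick} if $\End(B)=k$, and \emph{rigid} if $\Ext^1(B,B)=0$. A \emph{maximal green sequence} $\gamma$ of a basic algebra $A$ is a sequence $A=P_0,P_1,\ldots,P_N=A[1]$ of basic two-term silting complexes, each an irreducible left mutation of the preceding one. We write $M_\gamma$ for the basic module with
\[\add M_\gamma=\add\bigl(H^0(P_0)\oplus\cdots\oplus H^0(P_N)\bigr).\]
Our two main results are the following.

\begin{thm}\label{existence}
Let $A$ be a basic finite-dimensional $k$-algebra satisfying one of the following conditions.
\begin{enumerate}
\item $A$ is weakly symmetric, its Cartan matrix is non-singular, and $\Omega^4(S)\simeq S$ for every simple $A$-module $S$; \label{caseper}
\item $A$ is the Jacobian algebra of a symmetric quiver with potential. \label{casejac}
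\end{enumerate}
Then $A$ has maximal green sequences, and $\Ext^1_A(M_\gamma,M_\gamma)=\Ext^2_A(M_\gamma,M_\gamma)=0$ for each such sequence $\gamma$. If all bricks of $A$ are rigid, then $M_\gamma$ is a $3$-cluster-tilting module and $\End_A(M_\gamma)$ is quasi-hereditary.
\end{thm}

\begin{thm}\label{noloop}
Let $A$ be the Jacobian algebra of an arbitrary quiver with potential, and assume that $A$ is finite-dimensional, self-injective and not semisimple. If $A$ is $d$-representation-finite, then $d=3$, and the Gabriel quiver of $\End(P)$ has no loops for any two-term tilting complex $P$ of $A$. In particular, the Gabriel quiver of $A$ has no loops.
\end{thm}

Together, they give the classification in the title.

\begin{cor}\label{classification}
Let $A$ be a finite-dimensional, non-semisimple Jacobian algebra of a symmetric quiver with potential, and let $d\ge2$. Then $A$ is $d$-representation-finite if and only if $d=3$ and every brick of $A$ is rigid.
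\end{cor}

The contraction algebras of Donovan and Wemyss \cite{dw16} are symmetric algebras of this kind. For them, the criterion can be read off from the geometry.

\begin{cor}\label{flops}
Let $Z$ be the spectrum of a complete local isolated compound Du Val singularity over $\CC$, let $A$ be the contraction algebra of a crepant resolution of $Z$, and let $d\ge2$. Assume that $A$ is not semisimple. Then $A$ is $d$-representation-finite if and only if $d=3$ and, in every crepant resolution of $Z$, every irreducible exceptional curve has normal bundle $\mathcal{O}(-1)\oplus\mathcal{O}(-1)$.
\end{cor}

In Section~\ref{examples}, we deduce that the Etingof--Rains central extensions of the preprojective algebras of Dynkin type are $3$-representation-finite. Each reduced expression of the longest element of the Weyl group gives a $3$-cluster-tilting module.

\begin{rmk}
Two questions are left open. We prove no converse of Theorem~\ref{noloop} for non-symmetric quivers. Also, for an algebra in Theorem~\ref{existence}\eqref{caseper} that is not Jacobian, we do not know whether rigidity of the bricks is necessary for $3$-representation-finiteness.
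\end{rmk}

Theorem~\ref{existence} is modelled on the $2$-cluster-tilting modules of preprojective algebras \cite{gls06}, their construction from reduced expressions \cite{birs09}, and the quasi-hereditary structure of their endomorphism algebras \cite{ir11}. Our proof uses a chamber structure on a Grothendieck group. For contraction algebras, this structure is known from geometry \cite{august20b,wemyss18}, and Lemma~\ref{wall} is inspired by the behaviour of tilting modules along minimal paths of chambers \cite{hw18}. The proof of Theorem~\ref{noloop} builds on an idea of Kringeland \cite{kr26b}, who classified the $d$-representation-finite blocks of finite groups by lifting cluster-tilting modules to the Witt vectors and deducing rationality of characters. Here, a deformation of the potential takes the place of the Witt vectors.

\section{Preliminaries}

Throughout, $k$ is algebraically closed and $D=\Hom_k(-,k)$. Let $A$ be a basic finite-dimensional $k$-algebra with $n$ simple modules. We write $\mod A$ for its category of finite-dimensional right modules, $\stmod A$ for the stable category, $\nu$ for the Nakayama functor, and $\Fac M$ for the class of quotients of modules in $\add M$. An object $M$ of $\mod A$, or of a Hom-finite triangulated category, is \emph{$d$-cluster-tilting} if
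\[\add M=\{X\mid \Ext^i(M,X)=0 \text{ for } 0<i<d\}=\{X\mid \Ext^i(X,M)=0\text{ for } 0<i<d\}.\]
A $d$-cluster-tilting module is a generator, and its endomorphism algebra has global dimension at most $d+1$ \cite{iyama07}.

A \emph{two-term} complex is an object $P=(P^{-1}\to P^0)$ of the homotopy category $K^{\rm b}(\proj A)$. It is \emph{presilting} if $\Hom(P,P[1])=0$, \emph{silting} if it moreover generates $K^{\rm b}(\proj A)$, and \emph{tilting} if it is silting and $\Hom(P,P[-1])=0$. Two basic two-term silting complexes $P,P'$ are \emph{mutations} of each other if they differ in exactly one indecomposable summand. In this case, $P'$ is a \emph{left} mutation of $P$ if $\Fac H^0(P')\subset\Fac H^0(P)$.

\begin{prop}[{\cite[Sections~2, 3 and~5]{air14}}]\label{air}
\leavevmode
\begin{enumerate}
\item A two-term presilting complex is determined up to isomorphism by its class in $K_0(\proj A)$. If its differential is radical, then its two terms have no common non-zero summand. \label{air1}
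\item A basic two-term presilting complex has at most $n$ indecomposable summands, with equality if and only if it is silting. A basic two-term silting complex $P$ has exactly one mutation at each indecomposable summand, and is determined by $\Fac H^0(P)$. \label{air2}
\item A finite non-empty set of basic two-term silting complexes that is closed under mutation contains all of them. \label{air3}
\end{enumerate}
\end{prop}

If $A$ is weakly symmetric, then \eqref{air1} gives $\nu P\simeq P$ for every two-term presilting complex $P$. Hence $\Hom(P,P[-1])\simeq D\Hom(P,P[1])=0$, and all two-term silting complexes are tilting.

Let $P$ be a two-term tilting complex. Under the derived equivalence that it induces, each simple $\End(P)$-module $S$ corresponds to $B$ or $B[1]$ for some brick $B$ of $A$ \cite{asai20}. We call these the \emph{bricks of $P$}. The number of loops at the vertex $S$ in the Gabriel quiver of $\End(P)$ is $\dim\Ext^1_A(B,B)$. The bijections between two-term silting complexes, simple-minded collections and semibricks give the following.

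\begin{prop}[{\cite{asai20,dij19}}]\label{bricks}
If $A$ is weakly symmetric and has only finitely many basic two-term silting complexes, then every brick of $A$ is a brick of one of them.
\end{prop}

Next, let $\C$ be a Hom-finite Krull--Schmidt triangulated $k$-category with a Serre functor $\Se$. An object $V$ is \emph{rigid} if $\Hom(V,V[1])=0$, and \emph{cluster-tilting} will mean basic and $2$-cluster-tilting. We denote by $[V]$ the ideal of morphisms factoring through $\add V$, and by $\overline{V}$ the class of $V$ in $K_0(\C)$.

\begin{prop}[{\cite[Theorems~3.1 and~5.3, Proposition~6.2]{iy08}}]\label{iy}
Let $U\in\C$ be cluster-tilting.
\begin{enumerate}
\item Every $V\in\C$ lies in a triangle
\begin{equation}\label{presentation}
U^1\stackrel{f}{\to}U^0\stackrel{p}{\to}V\to U^1[1]
\end{equation}
with $U^0,U^1\in\add U$ and $f$ radical. The functor $\Hom(U,-)$ induces an equivalence $\C/[U[1]]\to\mod\End(U)$.
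\item Let $U=X\oplus Y$, with $X$ indecomposable and $\Se X\simeq X[2]$. There is a unique indecomposable $X^*\not\simeq X$ such that $U^*=X^*\oplus Y$ is cluster-tilting, and there are triangles
\begin{equation}\label{exchange}
X\to Y'\to X^*\to X[1],\qquad X^*\to Y''\to X\to X^*[1]
\end{equation}
with $Y',Y''\in\add Y$.
\end{enumerate}
\end{prop}

For $2$-Calabi--Yau categories, the next lemma is due to Dehy and Keller \cite{dk08}.

\begin{lma}\label{index}
If $V$ is rigid, then the objects $U^0$ and $U^1$ in \eqref{presentation} have no common non-zero summand. Among rigid objects, $V$ is determined by the difference of their classes in $K_0(\add U)$.
\end{lma}

\begin{proof}
Let $P$ be the two-term complex $\Hom(U,f)$ over $\End(U)$. Then $\Hom(P,P[1])$ is the cokernel of $\Hom(U^0,V)\to\Hom(U^1,V)$, which embeds in $\Hom(V,V[1])=0$. So $P$ is presilting. As $P$ determines the cone $V$ of $f$, Proposition~\ref{air}\eqref{air1} applies.
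\end{proof}

\begin{lma}\label{twoterm}
Assume that $\C$ is algebraic, and let $T$ be cluster-tilting with $T[2]\simeq T$. Put $A=\End(T)$ and $F=\Hom(T,-)$.
\begin{enumerate}
\item For all $V\in\C$, we have $\Omega^2(FV)\simeq F(V[-1])$ in $\stmod A$. \label{twoterm1}
\item There is an equivalence $V\mapsto P_V$ from $\C$ to the additive category of two-term complexes over $A$, with $P_T=A$, $P_{T[1]}=A[1]$ and $H^0(P_V)\simeq FV$. If $V$ is rigid, then $P_V$ is presilting. \label{twoterm2}
\end{enumerate}
\end{lma}

\begin{proof}
Since $F(T[1])=F(T[-1])=0$, a triangle \eqref{presentation} for $U=T$ gives an exact sequence
\[0\to F(V[-1])\to FT^1\to FT^0\to FV\to0,\]
and \eqref{twoterm1} follows.

For \eqref{twoterm2}, write $\C=\per\A$ for a dg algebra $\A$ corresponding to $T$, and let $\A'=\tau_{\le0}\A$. The morphisms $\A\leftarrow\A'\to A$ induce isomorphisms on $H^i$ for $i=-1,0,1$. Let $V,V'\in\per\A'$ be cones of morphisms in $\add\A'$. By the five lemma, both induction functors are bijective on $\Hom(\A',V'[i])$ for $i=-1,0$, and therefore on $\Hom(V,V')$. On the category of such cones, their essential images are $\C$ and the category of two-term complexes, respectively. The resulting equivalence sends $V$ to $FT^1\to FT^0$. For rigid $V$, this complex is presilting by the proof of Lemma~\ref{index}.
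\end{proof}

Finally, let $Q$ be a finite quiver, in which loops and $2$-cycles are allowed. A \emph{potential} $W$ is a possibly infinite linear combination of cycles of length at least two. The \emph{Jacobian algebra} is the quotient of the complete path algebra $\widehat{kQ}$ by the closed ideal generated by the cyclic derivatives $\partial_aW$. It equals $H^0(\Gamma)$, where $\Gamma$ is the complete \emph{Ginzburg dg algebra}. This has the arrows $a$ of $Q$ in degree $0$, opposite arrows $a^*$ in degree $-1$ and a loop $\ell_i$ at each vertex in degree $-2$, with differential
\begin{equation}\label{ginzburg}
a^*\mapsto\partial_aW,\qquad \ell_i\mapsto e_i\Bigl(\sum_a[a,a^*]\Bigr)e_i .
\end{equation}
The differential squares to zero because $\sum_a[a,\partial_ac]=0$ for every cycle $c$.

\begin{prop}\label{clustercat}
Assume that $A=H^0(\Gamma)$ is finite-dimensional. Let $\C$ be the Verdier quotient of $\per\Gamma$ by the subcategory of dg modules with finite-dimensional total cohomology, and $T$ the image of $\Gamma$.
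\begin{enumerate}
\item The category $\C$ is algebraic, Hom-finite, Krull--Schmidt and $2$-Calabi--Yau, and $T$ is cluster-tilting. Moreover, $\End(T)\simeq A$ and $\Hom(T[1],T)\simeq H^{-1}(\Gamma)$ \textup{(\cite[Section~2]{amiot09}, \cite[Appendix]{ky11})}.
\item If $A$ is self-injective, then $T[2]\simeq T$ \textup{\cite[Proposition~3.6]{io13}}, so $H^{-1}(\Gamma)=0$, and $\stmod A$ is $3$-Calabi--Yau \textup{\cite{kr07}}. \label{clustercat2}
\end{enumerate}
\end{prop}

\section{Proof of Theorem~\ref{existence}}

Throughout this section, $A$ is as in Theorem~\ref{existence}. The two cases of the theorem enter the proof only through the following proposition.

\begin{prop}\label{model}
There is an algebraic, Hom-finite, Krull--Schmidt triangulated category $\C$, with a Serre functor $\Se$ and a cluster-tilting object $T=T_1\oplus\cdots\oplus T_n$, such that $\End(T)\simeq A$, the classes $\overline{T_1},\ldots,\overline{T_n}$ form a basis of $K_0(\C)$, and $\Se$ acts as the identity on $K_0(\C)$.
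\end{prop}

\begin{proof}
By \eqref{presentation}, the classes of the summands of a cluster-tilting object generate $K_0(\C)$. So they form a basis as soon as they are linearly independent.

In case \eqref{casejac}, take $\C$ and $T$ from Proposition~\ref{clustercat}. Then $\Se=[2]$ acts trivially on $K_0(\C)$. Let $q_{ij}$ be the number of arrows $i\to j$. The standard resolution of the simple dg module $S_i$ \cite[Section~2]{ky11} shows that its class in $K_0(\per\Gamma)$ is
\[\overline{e_i\Gamma}-\sum_jq_{ij}\overline{e_j\Gamma}+\sum_jq_{ji}\overline{e_j\Gamma}-\overline{e_i\Gamma}=0.\]
The $S_i$ generate the kernel of $\per\Gamma\to\C$, so $K_0(\C)\simeq K_0(\per\Gamma)$. The classes $\overline{e_i\Gamma}$ are independent, being dual to the $S_j$ under the Euler form.

In case \eqref{caseper}, the fourth bimodule syzygy of $A$ is an invertible bimodule, by \cite[Theorem~1.4]{gss03} and its proof. For such an algebra, the theorem of Jasso and Muro \cite[Theorem~A]{jm} provides a dg algebra $\A$ such that $\C=\per\A$ is Hom-finite, $T=\A$ is cluster-tilting, $T[2]\simeq T$ and $\End(T)\simeq A$. The graded algebra $H^*(\A)$ vanishes in odd degrees and has a unit of degree two. Hence a Frobenius form on $A$ freely generates $H^*(D\A)$ over $H^*(\A)$ on either side, and $\Se=-\otimes^{\mathbf L}_\A D\A$ is a Serre functor on $\C$ with $\Se T\simeq T$. Since $\Hom(T,\Se T_i)\simeq D\Hom(T_i,T)$ and $A$ is weakly symmetric, $\Se T_i\simeq T_i$.

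We claim that also $T_i[2]\simeq T_i$. Let $T_j[2]\simeq T_i$, and choose $V\in\C$ such that $FV$ is the simple module $S_i$. Then $F(V[-2])\simeq S_j$, so $S_j\simeq\Omega^4(S_i)\simeq S_i$ by Lemma~\ref{twoterm}\eqref{twoterm1}. This proves the claim. Consequently, $\Hom(T_i,-)$ sends triangles to long exact sequences of period six, and the function
\[V\mapsto\dim\Hom(T_i,V)-\dim\Hom(T_i,V[1])\]
factors through $K_0(\C)$. The values of these functions on the $T_j$ form the Cartan matrix of $A$. As this is non-singular, the $\overline{T_j}$ are independent.
\end{proof}

We fix such $\C$ and $T$, and put $F=\Hom(T,-)$. By Lemma~\ref{index}, a rigid object is determined by its class in $K_0(\C)$. Hence
\begin{equation}\label{fixed}
\Se V\simeq V\simeq V[2]\qquad\text{for every rigid }V\in\C.
\end{equation}
In particular, $A$ is weakly symmetric, Lemma~\ref{twoterm} applies, and a cluster-tilting object $U$ can be mutated at any indecomposable summand. The summands of $U$ generate $K_0(\C)\simeq\Z^n$, and there are at most $n$ of them since $P_U$ is presilting. So their classes form a basis of $K_0(\C)$, and $P_U$ is a tilting complex with endomorphism algebra $\End(U)$.

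Let $U=X\oplus Y$ be cluster-tilting, with $X$ indecomposable. The \emph{root} $\beta_{U,X}:K_0(\C)\to\Z$ is the homomorphism that takes the value $1$ on $X$ and vanishes on $\add Y$. By \eqref{exchange}, $\beta_{U^*,X^*}=-\beta_{U,X}$. Lemma~\ref{index} shows that a root cannot be positive on one summand of a rigid object and negative on another. Thus, for a root $\beta$ and a rigid object $V$, the inequality $\beta(V)\ge0$ passes to all summands of $V$, and so does $\beta(V)\le0$. If $V$ is cluster-tilting, then $\beta(V)\ne0$.

The next lemma is the main tool. The point is that a single sign controls both the morphisms into an object and the morphisms out of it.

\begin{lma}\label{wall}
Let $U=X\oplus Y$ be as above, $\beta=\beta_{U,X}$ and $E=\End(X)/[Y]$. Let $V,V'$ be rigid objects with $\beta(V)\ge0$ and $\beta(V')\ge0$.
\begin{enumerate}
\item Every morphism $V\to X^*$ factors through $\add Y$. In particular, $[U^*](V,V')=[Y](V,V')$. \label{wall1}
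\item The $E$-modules $\Hom(X,V')/[Y]$ and $\Hom(V,X)/[Y]$ are free, of ranks $\beta(V')$ and $\beta(V)$, and composition gives an isomorphism
\[\Hom(X,V')/[Y]\;\otimes_E\;\Hom(V,X)/[Y]\;\stackrel{\sim}{\to}\;[U](V,V')/[Y](V,V').\] \label{wall2}
\end{enumerate}
\end{lma}

\begin{proof}
Applying \eqref{presentation} to $V'$ and to $V[1]$, we obtain triangles
\[U^1\to U^0\stackrel{p}{\to}V'\to U^1[1],\qquad V\stackrel{q}{\to}U^2\to U^3\to V[1],\]
with all $U^i\in\add U$. We have $\overline{V'}=\overline{U^0}-\overline{U^1}$ and $\overline{V}=\overline{U^2}-\overline{U^3}$. By Lemma~\ref{index} and the assumption on signs, $U^1$ and $U^3$ lie in $\add Y$, and $X$ has multiplicity $\beta(V')$ in $U^0$ and $\beta(V)$ in $U^2$.

Since $\Hom(U^3[-1],X^*)=0$, every morphism $V\to X^*$ factors through $q$. Since $\Hom(X,X[1])=0$, every morphism $X\to X^*$ factors through the object $Y'$ in \eqref{exchange}. This proves \eqref{wall1}.

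For any $L\in\C$, consider the map
\[p_*:\Hom(L,U^0)/[Y]\to\Hom(L,V')/[Y].\]
Every morphism from $\add U$ to $V'$ factors through $p$, so the image of $p_*$ is $[U](L,V')/[Y](L,V')$. Suppose that $p\phi=\psi\chi$, where $\psi$ has source in $\add Y$. Then $\psi=p\psi'$ for some $\psi'$, and $\phi-\psi'\chi$ factors through $U^1\in\add Y$. Hence $p_*$ is injective. For $L=X$, this shows that the components $X\to V'$ of $p$ form an $E$-basis of $\Hom(X,V')/[Y]$. For $L=V$, it then gives the isomorphism in \eqref{wall2}. The statement about $\Hom(V,X)/[Y]$ follows by the dual argument, using $q$.
\end{proof}

A \emph{green path} is a sequence $T=U_0,U_1,\ldots,U_r$ of cluster-tilting objects
\[U_{j-1}=X_j\oplus Y_j,\qquad U_j=X_j^*\oplus Y_j,\]
such that each root $\beta_j=\beta_{U_{j-1},X_j}$ is \emph{positive}, meaning that $\beta_j(T)>0$. It is \emph{maximal} if it cannot be extended. We write $E_j=\End(X_j)/[Y_j]$.

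\begin{prop}\label{paths}
Green paths have length at most $\dim A$. Let $U_0,\ldots,U_N$ be a maximal one.
\begin{enumerate}
\item We have $U_N\simeq T[1]$. Moreover, $\beta_j(U_l)>0$ for $l<j$, and $\beta_j(U_l)<0$ for $l\ge j$. \label{paths1}
\item Each positive root occurs exactly once among $\beta_1,\ldots,\beta_N$, and
\begin{equation}\label{cartan}
\dim\Hom(T_p,T_q)=\sum_{j=1}^N\dim(E_j)\,\beta_j(T_p)\beta_j(T_q).
\end{equation} \label{paths2}
\item The category $\C$ has finitely many cluster-tilting objects, and $U\mapsto P_U$ is a bijection from these to the basic two-term silting complexes of $A$. Under it, maximal green paths correspond to maximal green sequences. \label{paths3}
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{wall}, along any green path,
\[\dim[U_{j-1}](T_p,T_q)-\dim[U_j](T_p,T_q)=\dim(E_j)\,\beta_j(T_p)\beta_j(T_q).\]
Summing over $p$ and $q$, we see that the dimensions of the ideals $[U_j](T,T)$ of $A$ decrease strictly. This bounds the length.

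By maximality, all roots $\beta_{U_N,X}$ are negative on $T$. So $U^0=0$ in the triangle \eqref{presentation} for $U=U_N$ and $V=T$, whence $U_N\simeq T[-1]\simeq T[1]$. Thus $[U_N](T,T)=0$, and summation over $j$ gives \eqref{cartan}.

Let $\beta$ be a positive root. If it has opposite signs on $U_{l-1}$ and $U_l$, then it vanishes on $\add Y_l$. As roots are surjective onto $\Z$, this forces $\beta=\pm\beta_l$, and positivity gives $\beta=\beta_l$. So the sign of $\beta$ along the path can change only from positive to negative. Since $\beta(T[1])=-\beta(T)$, it changes exactly once. This proves \eqref{paths1} and \eqref{paths2}.

There are therefore only $2N$ roots. A cluster-tilting object is determined by its class, hence by its $n$ roots, so there are finitely many of them. Their images $P_U$ are closed under mutation, and Proposition~\ref{air}\eqref{air3} gives the bijection. Finally, let $U=X\oplus Y$. If $\beta_{U,X}$ is positive, then $FX^*\in\Fac FY$ by Lemma~\ref{wall}\eqref{wall1} with $V=T$, so $P_{U^*}$ is a left mutation of $P_U$. Otherwise $\beta_{U^*,X^*}$ is positive and $P_U$ is a left mutation of $P_{U^*}$. These two conclusions exclude each other, by Proposition~\ref{air}\eqref{air2}.
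\end{proof}

\begin{rmk}\label{dimvec}
Let $B$ be the brick of $P_U$ at the summand $X$. The Euler form against $B$ is $\pm\beta_{U,X}$, as both vanish on the other summands and are $\pm1$ on $X$. By Proposition~\ref{bricks}, the vectors $(\beta(T_i))_i$ with $\beta$ a positive root are therefore exactly the dimension vectors of bricks. Equation \eqref{cartan} is an analogue of Toda's formula for the dimension of a contraction algebra \cite{toda15}.
\end{rmk}

For the rest of the section, we fix a maximal green path $U_0,\ldots,U_N$, with corresponding maximal green sequence $\gamma$. Since $\beta_j(X_j)=1$, Proposition~\ref{paths}\eqref{paths1} shows that $X_j\notin\add U_l$ for $l\ge j$. Hence $X_1,\ldots,X_N$ are pairwise non-isomorphic, and they are precisely the indecomposable summands of the $U_l$ that lie outside $\add T[1]$. Consequently,
\[M:=M_\gamma\simeq FX_1\oplus\cdots\oplus FX_N.\]

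\begin{lma}\label{duality}
For all $L\in\mod A$ and $i=1,2$, we have $\Ext^i_A(L,M)\simeq D\Ext^{3-i}_A(M,L)$.
\end{lma}

\begin{proof}
Since $\nu P_{X_j}\simeq P_{X_j}$ for all $j$, we have $\nu M\simeq M$. By Lemma~\ref{twoterm}\eqref{twoterm1} and \eqref{fixed}, $\Omega^4(M)\simeq M$ in $\stmod A$. The Serre functor of $\stmod A$ is $\Omega\nu$, so
\[D\Ext^{3-i}_A(M,L)\simeq D\sthom_A(\Omega^{3-i}M,L)\simeq\sthom_A(L,\Omega^{4-i}\nu M)\simeq\sthom_A(L,\Omega^{-i}M)\simeq\Ext^i_A(L,M).\qedhere\]
\end{proof}

\begin{prop}\label{rigid}
We have $\Ext^1_A(M,M)=\Ext^2_A(M,M)=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{duality}, it suffices to treat $\Ext^2$. Let $0\le a,b\le N$ and $V=U_a[-1]$. By Lemma~\ref{twoterm}\eqref{twoterm1} and the equivalence $\C/[T[1]]\simeq\mod A$,
\[\Ext^2_A(FU_a,FU_b)\simeq\sthom_A(FV,FU_b)\simeq\Hom(V,U_b)/[T\oplus T[1]].\]

Suppose first that $b\le a$. For $j\le b$ we have $\beta_j(V)=-\beta_j(U_a)>0$. By Lemma~\ref{wall}\eqref{wall1}, every morphism $V\to U_j$ then factors through $\add U_{j-1}$. Hence every morphism $V\to U_b$ factors through $\add U_0=\add T$.

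Suppose next that $b>a$. For $j>b$, the root $\beta_{U_j,X_j^*}=-\beta_j$ takes the value $\beta_j(U_a)>0$ on $V$. Applying Lemma~\ref{wall}\eqref{wall1} to the mutation from $U_j$ to $U_{j-1}$, we find that every morphism $V\to U_{j-1}$ factors through $\add U_j$. Hence every morphism $V\to U_b$ factors through $\add U_N=\add T[1]$.
\end{proof}

\begin{prop}\label{maximal}
If $E_j=k$ for all $j$, then $\End_A(M)$ is quasi-hereditary and $M$ is $3$-cluster-tilting.
\end{prop}

\begin{proof}
For $0\le j\le N$, set
\[\Lambda_j=\End(X_1\oplus\cdots\oplus X_j)/[U_j],\]
so that $\Lambda_0=0$ and $\Lambda_N\simeq\End_A(M)$. Fix $j\ge1$, and let $e\in\Lambda_j$ be the idempotent belonging to $X_j$. For $i\le j$, the object $X_i$ is a summand of $U_{i-1}$, so $\beta_j(X_i)\ge0$. By Lemma~\ref{wall}\eqref{wall1}, we may thus replace $[U_j]$ by $[Y_j]$ in the definition of $\Lambda_j$. It follows that
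\[e\Lambda_je=E_j=k\qquad\text{and}\qquad\Lambda_j/\Lambda_je\Lambda_j\simeq\Lambda_{j-1}.\]
By Lemma~\ref{wall}\eqref{wall2}, applied to each pair of objects among $X_1,\ldots,X_j$, the multiplication map $\Lambda_je\otimes_ke\Lambda_j\to\Lambda_je\Lambda_j$ is bijective. So $\Lambda_je\Lambda_j$ is a projective $\Lambda_j$-module, and hence a heredity ideal. This shows that $\End_A(M)$ is quasi-hereditary. In particular, it has finite global dimension \cite{dr89}.

Let $L\in\mod A$ satisfy $\Ext_A^1(M,L)=\Ext_A^2(M,L)=0$. In view of Lemma~\ref{duality} and Proposition~\ref{rigid}, it remains to show that $L\in\add M$. We use induction on the projective dimension $r$ of the $\End_A(M)$-module $\Hom_A(M,L)$. Since $M$ is a generator, $\Hom_A(M,-)$ is fully faithful, which settles the case $r=0$. If $r>0$, a right $\add M$-approximation of $L$ gives an exact sequence
\[0\to L'\to M'\to L\to0.\]
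Here $\Ext^1_A(M,L')=0$, by the approximation property and $\Ext^1_A(M,M')=0$. Also $\Ext^2_A(M,L')=0$, because $\Ext^1_A(M,L)=\Ext^2_A(M,M')=0$. By induction, $L'\in\add M$. Lemma~\ref{duality} now gives $\Ext^1_A(L,L')=0$, so the sequence splits and $L\in\add M$.
\end{proof}

The local algebra $E_j$ equals $k$ if and only if the Gabriel quiver of $\End(U_{j-1})\simeq\End(P_{U_{j-1}})$ has no loop at $X_j$, that is, if and only if the corresponding brick of $P_{U_{j-1}}$ is rigid. Thus Theorem~\ref{existence} follows from Propositions~\ref{paths}, \ref{rigid} and~\ref{maximal}.

\section{Proof of Theorem~\ref{noloop}}

In this section, $A$ is the Jacobian algebra of $(Q,W)$, assumed to be finite-dimensional, self-injective and not semisimple, and $M$ is a basic $d$-cluster-tilting $A$-module.

\begin{lma}\label{d=3}
We have $d=3$.
\end{lma}

\begin{proof}
As $A$ is not semisimple, $M$ is non-zero in $\stmod A$. A $d$-cluster-tilting subcategory is stable under $\Se\circ[-d]$ \cite[Proposition~3.4]{iy08}, and $\Se=[3]$ on $\stmod A$ by Proposition~\ref{clustercat}\eqref{clustercat2}. So $\Omega^r(M)\simeq M$ in $\stmod A$ for $r=|d-3|$. If $d\ne3$, then $0<r<d$ and $\Ext^r_A(M,M)\simeq\sthom_A(M,M)\ne0$, which is impossible.
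\end{proof}

The plan is to play two facts against each other. The module $M$ forces all traces over a deformation of $A$ to be divisible by the deformation parameter, whereas a loop produces a deformation in which some trace is not.

Let $\mathcal{Z}\subset kQ$ be the span of the cycles of positive length, and let $R=k[[t]]$. For $c\in\mathcal{Z}$, equip $\Gamma[[t]]$ with the continuous $R$-linear differential obtained from \eqref{ginzburg} by substituting $W-tc$ for $W$. We denote its zeroth cohomology by $A_c$. This is the quotient of $\widehat{kQ}[[t]]$ by the closed ideal generated by the elements $\partial_aW-t\,\partial_ac$.

\begin{lma}\label{flat}
The algebra $A_c$ is free of finite rank over $R$, and $A_c/tA_c\simeq A$.
\end{lma}

\begin{proof}
Since $H^{-1}(\Gamma)=0$, the exact sequence of complexes $0\to\Gamma[[t]]\stackrel{t}{\to}\Gamma[[t]]\to\Gamma\to0$ induces an exact sequence $0\to A_c\stackrel{t}{\to}A_c\to A\to0$. Choose elements $b_i\in\widehat{kQ}$ lifting a basis of $A$. Each element of $\widehat{kQ}[[t]]$ is the sum of a linear combination of the $b_i$, a coboundary and a multiple of $t$. Iterating, and using that $\Gamma[[t]]$ is $t$-adically complete in each degree, we see that the $b_i$ generate the torsion-free $R$-module $A_c$.
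\end{proof}

\begin{lma}\label{traces}
Let $O=k[[s]]$, and let $R\to O$ be a local homomorphism of $k$-algebras, not necessarily injective. Let $L$ be an $A_c\otimes_RO$-module that is free of finite rank over $O$. Then $\tr_L(x)\in tO$ for all $x\in\mathcal{Z}$.
\end{lma}

\begin{proof}
Let $M_1,\ldots,M_m$ be the indecomposable summands of $M$. As $\Ext^2_A(M_i,M_i)=0$, each $M_i$ lifts to an $A_c$-module $\widetilde{M}_i$ that is free of finite rank over $R$ \cite[Proposition~1.6]{ads93}. We choose projective lifts for the projective summands. Then $G=\bigoplus_i\widetilde{M}_i\otimes_RO$ is a generator over $A_c\otimes_RO$, and $G/sG\simeq M$.

Since $G$ is free over $O$, we have $\Ext^1(G,M)\simeq\Ext^1_A(M,M)=0$. So multiplication by $s$ is surjective on $\Ext^1(G,G)$, which vanishes by Nakayama's lemma. Hence $\Lambda=\End(G)$ satisfies $\Lambda/s\Lambda\simeq\End_A(M)$. In particular, the modules $\widetilde{M}_i\otimes_RO$ have local endomorphism rings.

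The $\Lambda$-module $\Hom(G,L)$ is free over $O$, so its minimal projective resolution reduces modulo $s$ to a minimal projective resolution over $\End_A(M)$. The latter algebra has finite global dimension, and so the resolution is finite. As $G$ is a generator, we obtain an exact sequence
\[0\to G_r\to\cdots\to G_0\to L\to0,\]
in which each $G_j$ is a direct sum of modules $\widetilde{M}_i\otimes_RO$. Thus $\tr_L(x)$ is an integer linear combination of the images in $O$ of the elements $\tr_{\widetilde{M}_i}(x)\in R$. These lie in $tR$, because $x$ acts nilpotently on $M_i$.
\end{proof}

From now on, let $P$ be a basic two-term tilting complex of $A$, and $B$ a brick of $P$. We must show that $B$ is rigid. We view a self-extension of $B$ as a module over $A\otimes_kk[\eps]$, where $\eps^2=0$, that is free over $k[\eps]$. Its traces are taken over $k[\eps]$.

\begin{lma}\label{detect}
If $B_\eps$ is a non-split self-extension of $B$, then $\tr_{B_\eps}(x)\ne0$ for some $x\in\mathcal{Z}$.
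\end{lma}

\begin{proof}
The complex $\Hom_A(P,B_\eps)$ consists of free $k[\eps]$-modules, and its reduction $\Hom_A(P,B)$ has one-dimensional total cohomology. So it is the direct sum of a contractible complex and a shift of a free $k[\eps]$-module $H$ of rank one. As an $\End(P)$-module, $H$ is the self-extension of a simple module that corresponds to $B_\eps$ under the derived equivalence. It is therefore non-split, and some $f\in\rad\End(P)$ acts on $H$ as $\eps$.

Represent $f$ by a chain map, and write its components $f^0,f^{-1}$ as matrices with respect to decompositions of $P^0,P^{-1}$ into modules $e_iA$. Let $y\in\bigoplus_ie_iAe_i$ be the sum of the diagonal entries of $f^0$ minus that of $f^{-1}$. Then $\tr_{B_\eps}(y)$ is the alternating sum of the traces of $f$ on the terms of $\Hom_A(P,B_\eps)$, so $\tr_{B_\eps}(y)=\pm\eps$. Now $y$ is the sum of a linear combination of the $e_i$ and the image of some $x\in\mathcal{Z}$. Since $\tr_{B_\eps}(e_i)\in k$, we conclude that $\tr_{B_\eps}(x)\ne0$.
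\end{proof}

Let $V$ be the vector space of all representations of $Q$ on the spaces $Be_i$, and regard $B=(B_a)_a$ as a point of $V$. Put $\mathfrak{g}=\prod_i\End_k(Be_i)$, and choose a complement $\Sigma$ in $V$ of the subspace
\[[\mathfrak{g},B]=\{(gB_a-B_ag)_a\mid g\in\mathfrak{g}\}.\]
Let $\Sigma_0\subset\Sigma$ be the subspace of those $\sigma$ for which $B+\eps\sigma$ satisfies the relations of $A$. As $[\mathfrak{g},B]$ is the space of split self-extensions, $\Sigma_0\simeq\Ext^1_A(B,B)$.

Let $S$ be the complete local ring of $\Sigma\times\mathbb{A}^1$ at the origin, with $t$ as the last coordinate. Over $S$ we have the tautological representation $\rho$ of $Q$, given by $\sigma\mapsto B+\sigma$. Since long paths vanish on $B$, it extends continuously to $\widehat{kQ}[[t]]$. Put
\[w=\tr\rho(W)\qquad\text{and}\qquad f_x=\tr\rho(x)\quad(x\in\mathcal{Z}).\]
Each $f_x$ vanishes at the origin, and its differential $df_x$ there satisfies $\tr_{B+\eps\sigma}(x)=\eps\,df_x(\sigma)$. By Lemma~\ref{detect},
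\begin{equation}\label{separate}
\text{for each non-zero }\sigma\in\Sigma_0\text{ there is some }x\in\mathcal{Z}\text{ with }df_x(\sigma)\ne0.
\end{equation}

Assume, for a contradiction, that $B$ is not rigid. Choose a non-zero $\xi\in\Sigma_0$, and $c\in\mathcal{Z}$ with $df_c(\xi)\ne0$. Let $I\subset S$ be the ideal generated by the entries of the matrices $\rho(\partial_aW-t\,\partial_ac)$. It is a proper ideal, and $\rho$ defines a module over $A_c\otimes_RS/I$. Let $\mathfrak{n}$ be the maximal ideal of $S/I$.

\begin{lma}\label{ring}
The ring $S/I$ has Krull dimension at least one, $t\in\mathfrak{n}^2$, and $\mathfrak{n}$ is generated by the elements $f_x$ with $x\in\mathcal{Z}$.
\end{lma}

\begin{proof}
The ideal $I$ is the image of the $S$-linear form
\[\lambda:V\otimes_kS\to S,\qquad v\mapsto\sum_a\tr\bigl(v_a\,\rho(\partial_aW-t\,\partial_ac)\bigr).\]
Since $\sum_a[a,\partial_aW-t\,\partial_ac]=0$, the form $\lambda$ vanishes on $[\mathfrak{g}\otimes_kS,\rho]$. By Nakayama's lemma, this submodule and $\Sigma$ together generate $V\otimes_kS$. Hence $I$ is generated by the elements $\lambda(\sigma)$, with $\sigma$ running through a basis of $\Sigma$. As $S$ has dimension $\dim\Sigma+1$, Krull's height theorem gives the first assertion.

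By the definition of the cyclic derivative, $\lambda(\sigma)$ is the derivative of $w-tf_c$ in the direction $\sigma$. Let $h$ be the Hessian of $w$ at the origin, a symmetric bilinear form on $\Sigma$. The tangent space $D(\mathfrak{n}/\mathfrak{n}^2)$ then consists of the pairs $(\sigma,\theta)\in\Sigma\times k$ such that
\begin{equation}\label{tangent}
h(\sigma,\sigma')=\theta\,df_c(\sigma')\qquad\text{for all }\sigma'\in\Sigma.
\end{equation}
By the definition of $I$, the tangent vectors with $\theta=0$ are the elements of $\Sigma_0$. So $\Sigma_0$ is the radical of $h$. Taking $\sigma'=\xi$ in \eqref{tangent}, we now find that every tangent vector has $\theta=0$. This means that $t\in\mathfrak{n}^2$ and that the tangent space is $\Sigma_0$. By \eqref{separate}, the $f_x$ span $\mathfrak{n}/\mathfrak{n}^2$, and so they generate $\mathfrak{n}$.
\end{proof}

Choose a one-dimensional integral quotient of $S/I$. Its normalisation is isomorphic to $O=k[[s]]$, and $\mathfrak{n}O=s^mO$ for some integer $m\ge1$. By base change, $\rho$ gives an $A_c\otimes_RO$-module $L$, free over $O$, for which $\tr_L(x)$ is the image of $f_x$. Lemmas~\ref{traces} and~\ref{ring} yield
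\[s^mO=\sum_{x\in\mathcal{Z}}\tr_L(x)\,O\;\subset\;tO\;\subset\;\mathfrak{n}^2O=s^{2m}O,\]
a contradiction. Hence $B$ is rigid, and Theorem~\ref{noloop} is proved.

\section{Proofs of Corollaries~\ref{classification} and~\ref{flops}}

Let $A$ be as in Corollary~\ref{classification}. By \eqref{fixed} and Proposition~\ref{paths}\eqref{paths3}, it is weakly symmetric and has finitely many basic two-term silting complexes. By Proposition~\ref{bricks}, the following conditions are therefore equivalent:
\begin{itemize}
\item[(i)] every brick of $A$ is rigid;
\item[(ii)] for every two-term tilting complex $P$ of $A$, the Gabriel quiver of $\End(P)$ has no loops.
\end{itemize}
If $A$ is $d$-representation-finite, then $d=3$ and (ii) holds, by Theorem~\ref{noloop}. If (i) holds, then $A$ is $3$-representation-finite, by Theorem~\ref{existence}. This proves Corollary~\ref{classification}.

Now let $Z$ and $A$ be as in Corollary~\ref{flops}. We use three known facts.
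\begin{enumerate}
\item The contraction algebra of a crepant resolution of $Z$ is finite-dimensional, and is the Jacobian algebra of a potential on its Gabriel quiver (\cite{vdb15}; see \cite{hk24}).
\item This quiver is symmetric, and its vertices correspond to the irreducible exceptional curves. A vertex carries no loop if and only if its curve has normal bundle $\mathcal{O}(-1)\oplus\mathcal{O}(-1)$ \cite[Section~2]{wemyss18}.
\item The endomorphism algebras of the basic two-term tilting complexes of $A$ are precisely the contraction algebras of the crepant resolutions of $Z$ \cite{august20a,august20b}.
\end{enumerate}
By the first two facts, Corollary~\ref{classification} applies to $A$. By the last two, condition (ii) is the condition on normal bundles in Corollary~\ref{flops}. This completes the proof.

\section{Examples of $3$-cluster-tilting modules}\label{examples}

Let $k=\CC$, let $\Delta$ be a quiver of simply laced Dynkin type with $n\ge2$ vertices, and let $\overline{\Delta}$ be its double. A vector $\mu\in\CC^n$ is \emph{regular} if $\sum_i\mu_i\alpha_i\ne0$ for every root $\alpha$ of the root system of $\Delta$. For such $\mu$, Etingof and Rains \cite{er06} showed that the algebra
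\[A^\mu=\CC\overline{\Delta}[z]\Big/\Bigl(\sum_{a\in\Delta_1}[a,a^*]-z\sum_i\mu_ie_i\Bigr),\]
where $z$ is central, is finite-dimensional. It is symmetric for generic $\mu$ \cite{elr07}, and is also known as a quiver Heisenberg algebra \cite{hm24}. Its quotient by $z$ is the preprojective algebra $\Pi$ of $\Delta$. Hence $A^\mu$ is wild whenever $\Delta$ is not of type $A_2,\ldots,A_5$ or $D_4$.

\begin{prop}\label{dynkin}
For every regular $\mu$, the algebra $A^\mu$ is $3$-representation-finite. Its maximal green sequences correspond to the reduced expressions of the longest element of the Weyl group. Each of them gives a $3$-cluster-tilting module, whose number of indecomposable summands is the number of positive roots of $\Delta$.
\end{prop}

\begin{proof}
Add a loop $z_i$ at each vertex of $\overline{\Delta}$, and put $z=\sum_iz_i$. The resulting quiver is symmetric. The cyclic derivatives of
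\[W=z\sum_{a\in\Delta_1}[a,a^*]-\frac12\sum_i\mu_iz_i^2\]
give the defining relations of $A^\mu$, including the centrality of $z$. As $A^\mu$ is finite-dimensional and graded with all arrows in positive degree, it is the Jacobian algebra of $W$.

Let $B$ be a brick, with dimension vector $\alpha$. The element $z$ is central and nilpotent, so $B$ is a $\Pi$-module. By \cite[Lemma~1]{cb00}, $\dim\Ext^1_\Pi(B,B)=2-(\alpha,\alpha)$, where $(-,-)$ is the even, positive definite form on the root lattice. Hence $\alpha$ is a root and $\Ext^1_\Pi(B,B)=0$. On a self-extension $B_\eps$ of $B$ over $A^\mu$, the element $z$ acts as $\zeta\eps$ for some $\zeta\in\End(B)=\CC$. Taking the trace of the defining relation gives $\zeta\sum_i\mu_i\alpha_i=0$, so $\zeta=0$. Thus $B_\eps$ is a $\Pi$-module, and splits. So all bricks are rigid, and Theorem~\ref{existence} applies.

Factoring out a central element of the radical does not change the poset of two-term silting complexes \cite{ejr18}. For $\Pi$, this poset is opposite to the weak order on the Weyl group \cite{mizuno14}. Since $M_\gamma$ has as many indecomposable summands as $\gamma$ has steps, the remaining assertions follow.
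\end{proof}

In type $A_2$, the algebra $A^\mu$ is the symmetric Nakayama algebra with two simple modules and Loewy length three, which appears in the classification in \cite{dk}. In type $A_3$, with middle vertex $2$, a maximal green sequence beginning with the mutations at $1$, $3$ and $2$ gives the module $A^\mu\oplus\Omega^2(S_1)\oplus\Omega^2(S_3)\oplus S_2$. This has the same form as the module found in \cite{erdmann21} for the triangle algebras.

Our last example falls under Theorem~\ref{existence}\eqref{caseper}. That this algebra is $3$-representation-finite is known from the computations in \cite{bm22,kr26b}. Here we deduce it from the quiver and the Cartan matrix.

\begin{prop}
Let $k$ have characteristic two, and let $A$ be the group algebra of $\mathrm{SL}_2(\mathbb{F}_3)$. Every maximal green sequence of $A$ gives a $3$-cluster-tilting module with seven indecomposable summands.
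\end{prop}

\begin{proof}
The algebra $A$ is basic and symmetric, and its three simple modules have period four. Its quiver has an arrow in each direction between any two distinct vertices. Its Cartan matrix has entries $4$ on the diagonal and $2$ elsewhere.

The simple modules and the indecomposable modules of length two are bricks. By Remark~\ref{dimvec}, the three unit vectors and their three pairwise sums are thus positive roots. Subtracting $\beta\beta^{\mathsf T}$ from the Cartan matrix for each of these six vectors $\beta$ leaves the matrix with all entries equal to $1$, which has rank one. By \eqref{cartan}, this matrix is a combination of the positive semidefinite matrices $\beta_j\beta_j^{\mathsf T}$, with coefficient $\dim E_j-1$ for the six roots above and $\dim E_j$ for the others. Hence $(1,1,1)$ is the only further positive root, and $E_j=k$ for all $j$. Now Proposition~\ref{maximal} applies, with $N=7$.
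\end{proof}

\begin{thebibliography}{99}

\bibitem{air14} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

\bibitem{amiot09} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

\bibitem{asai20} S.~Asai, \emph{Semibricks}, Int. Math. Res. Not. (2020).

\bibitem{august20a} J.~August, \emph{On the finiteness of the derived equivalence classes of some stable endomorphism rings}, Math. Z. 296 (2020).

\bibitem{august20b} J.~August, \emph{The tilting theory of contraction algebras}, Adv. Math. 374 (2020).

\bibitem{ads93} M.~Auslander, S.~Ding and \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra 156 (1993).

\bibitem{bm22} B.~B\"ohmler and R.~Marczinzik, \emph{A cluster tilting module for a representation-infinite block of a group algebra}, J. Algebra 589 (2022).

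\bibitem{birs09} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009).

\bibitem{cb00} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000).

\bibitem{di20} E.~Darp\"o and O.~Iyama, \emph{$d$-representation-finite self-injective algebras}, Adv. Math. 362 (2020).

\bibitem{dk} E.~Darp\"o and T.~Kringeland, \emph{Classification of the $d$-representation-finite symmetric $k$-algebras of finite representation type}, arXiv preprint (2021).

\bibitem{dk08} R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. (2008).

\bibitem{dij19} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).

\bibitem{dr89} V.~Dlab and C.~M.~Ringel, \emph{Quasi-hereditary algebras}, Illinois J. Math. 33 (1989).

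\bibitem{dw16} W.~Donovan and M.~Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. 165 (2016).

\bibitem{ejr18} F.~Eisele, G.~Janssens and T.~Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. 290 (2018).

\bibitem{erdmann21} K.~Erdmann, \emph{Some cluster tilting modules for weighted surface algebras}, arXiv:2101.11499.

\bibitem{eh08} K.~Erdmann and T.~Holm, \emph{Maximal $n$-orthogonal modules for selfinjective algebras}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem{elr07} P.~Etingof, F.~Latour and E.~Rains, \emph{On central extensions of preprojective algebras}, J. Algebra 313 (2007).

\bibitem{er06} P.~Etingof and E.~Rains, \emph{Central extensions of preprojective algebras, the quantum Heisenberg algebra, and 2-dimensional complex reflection groups}, J. Algebra 299 (2006).

\bibitem{gls06} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006).

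\bibitem{gss03} E.~L.~Green, N.~Snashall and \O.~Solberg, \emph{The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem{hm24} M.~Herschend and H.~Minamoto, \emph{Quiver Heisenberg algebras: a cubic analogue of preprojective algebras}, arXiv:2402.08162.

\bibitem{hw18} Y.~Hirano and M.~Wemyss, \emph{Faithful actions from hyperplane arrangements}, Geom. Topol. 22 (2018).

\bibitem{hk24} Z.~Hua and B.~Keller, \emph{Cluster categories and rational curves}, Geom. Topol. 28 (2024).

\bibitem{iyama07} O.~Iyama, \emph{Auslander correspondence}, Adv. Math. 210 (2007).

\bibitem{io13} O.~Iyama and S.~Oppermann, \emph{Stable categories of higher preprojective algebras}, Adv. Math. 244 (2013).

\bibitem{ir11} O.~Iyama and I.~Reiten, \emph{2-Auslander algebras associated with reduced words in Coxeter groups}, Int. Math. Res. Not. (2011).

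\bibitem{iy08} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008).

\bibitem{jm} G.~Jasso and F.~Muro, \emph{The derived Auslander--Iyama correspondence}, with an appendix by B.~Keller, arXiv:2208.14413.

\bibitem{kr07} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. 211 (2007).

\bibitem{ky11} B.~Keller and D.~Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).

\bibitem{kr26a} T.~Kringeland, \emph{Non-orbit 3-representation-finite symmetric algebras}, arXiv:2607.18497.

\bibitem{kr26b} T.~Kringeland, \emph{Higher cluster-tilting modules for blocks of finite groups}, arXiv:2611.26445.

\bibitem{mizuno14} Y.~Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. 277 (2014).

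\bibitem{toda15} Y.~Toda, \emph{Non-commutative width and Gopakumar--Vafa invariants}, Manuscripta Math. 148 (2015).

\bibitem{vdb15} M.~Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. 21 (2015).

\bibitem{wemyss18} M.~Wemyss, \emph{Flops and clusters in the homological minimal model programme}, Invent. Math. 211 (2018).

\end{thebibliography}

\end{document}
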